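\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\cE}{\mathfrak{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\coten}[1]{\mathbin{\square_{#1}}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[The equivalence theorem for module-morphisms]
{A short proof of the equivalence theorem for module-morphisms of corings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module-morphism of corings induces a {\em push-out} and a {\em pull-back}
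functor between categories of comodules. Brzezi\'nski, El Kaoutit and
G\'omez-Torrecillas determined when these are inverse equivalences, in terms
of the bijectivity of a coring map and the faithful coflatness of a comodule.
We prove their theorem without constructing an adjunction between the two
functors. In one direction the inverse of the coring map is read off from the
fullness of the pull-back functor. In the other, both natural isomorphisms
come from a single comparison of two sequences. Their criteria for full
faithfulness are recovered as well.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and overview}
The purpose of this note is to simplify the proof of the equivalence theorem
of Brzezi\'nski, El Kaoutit and G\'omez-Torrecillas
\cite[Theorem~5.2]{BEG}. The theorem concerns a $B$-coring $\cD$ that is flat
as a left $B$-module, an $A$-coring $\cC$, a $(B,A)$-bimodule $\Sigma$ that is
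finitely generated and projective over $A$, and a coring map
$\sigma:\Sigma^*\ot_B\cD\ot_B\Sigma\to\cC$. It decides when $-\ot_B\Sigma$ and
a certain cotensor functor are inverse equivalences of comodule categories
with $\cC$ left flat: this happens precisely when $\sigma$ is bijective and
$\cD\ot_B\Sigma$ is faithfully coflat.

The result belongs to the line that begins with Grothendieck's faithfully flat
descent \cite{Gro}. For the trivial coring $\cD=B$ it leads to the structure
theorems for Galois corings of Brzezi\'nski \cite{Brz} and of El Kaoutit and
G\'omez-Torrecillas \cite{EG} (cf.\ \cite{Cae}, \cite{CDV}). Later
G\'omez-Torrecillas \cite{Gom} simplified this subject by means of a version
of Beck's theorem \cite{Bec} for a prescribed comonad. His is the most
economical earlier route to the theorem that we know of. A bicategorical
extension, which includes the setting of \cite{BEG}, is due to
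G\'omez-Torrecillas and Vercruysse \cite{GV}. Related criteria are given by
Zarouali-Darkaoui \cite{Zar} in terms of cohom functors, and by Berglund and
Hess \cite{BH} in a homotopical setting.

The proofs in \cite{BEG} and \cite{Gom} first show that the two functors are
adjoint, then compute the counit of the adjunction, and then relate this
counit to $\sigma$. Much of their length is spent on these three steps, and
our contribution is to show that all three can be omitted. The identity that
makes $\Sigma^*\ot_B\cD\ot_B\Sigma$ a coring already supplies everything that
is needed. We keep one classical idea of descent theory, namely that a
sequence may turn into a split exact one after tensoring. It goes back to
\cite{Gro} and \cite{Bec}, and is used for corings in
\cite[Proposition~2.2]{Cae}, \cite[Section~2]{CDV} and
\cite[Theorem~5.1]{BEG}.

In Section~\ref{sec.functors} we recall the objects that occur in the theorem,
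with the verifications that make them well defined. The theorem is proved in
Section~\ref{sec.equiv}, which ends with a comparison with the earlier proofs.
No result of \cite{BEG} and no comonadicity or descent theorem is assumed.

\subsection{Notation and standard facts}\label{sec.notation}
Algebras are associative and unital over a commutative ring $k$. An object and
its identity morphism share a symbol. An $A$-coring $\cC$ has comultiplication
$\Delta_\cC$ and counit $\eps_\cC$, and its right comodules form the category
$\cM^\cC$. For a right comodule $N$ and a left comodule $L$, with coactions
$\varrho^N$ and ${}^L\!\varrho$, the cotensor product $N\coten\cC L$ is the
kernel of
$$
\omega_{N,L}=\varrho^N\ot_AL-N\ot_A{}^L\!\varrho:\;
N\ot_AL\longrightarrow N\ot_A\cC\ot_AL .
$$
Two textbook facts are used.

First, if ${}_A\cC$ is flat, then $\cM^\cC$ is an Abelian category whose
kernels and cokernels are those of the underlying $k$-modules
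\cite[Section~18]{BW}. Exactness in $\cM^\cC$ is then the same as exactness of
$k$-modules.

Second, for any coring $\cC$ and any $N\in\cM^\cC$, the sequence
\begin{equation}\label{eq.standard}
0\longrightarrow N\xrightarrow{\ \varrho^N\ }N\ot_A\cC
\xrightarrow{\ \omega_{N,\cC}\ }N\ot_A\cC\ot_A\cC
\end{equation}
is exact, and stays exact when tensored with any left $A$-module. Indeed, it
is a complex by coassociativity, and it is split by the right $A$-linear maps
in the identities
$$
(N\ot_A\eps_\cC)\circ\varrho^N=N,\qquad
(N\ot_A\cC\ot_A\eps_\cC)\circ\omega_{N,\cC}
=\varrho^N\circ(N\ot_A\eps_\cC)-N\ot_A\cC .
$$
By symmetry, the coaction of a left comodule $L$ is a bijection
$L\to\cC\coten\cC L$.

Throughout, $\cC$ is an $A$-coring, $\cD$ is a $B$-coring with ${}_B\cD$ flat,
and $\Sigma$ is a $(B,A)$-bimodule with $\Sigma_A$ finitely generated and
projective. Its right dual $\Sigma^*$ is an $(A,B)$-bimodule, and
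$\{e_i,e_i^*\}$ is a finite dual basis. A left $\cD$-comodule $L$ is
{\em coflat} if $-\coten\cD L:\cM^\cD\to\cM_k$ preserves exact sequences, and
{\em faithfully coflat} if it also reflects them. Tensoring
\eqref{eq.standard}, for $M\in\cM^\cD$, with $\Sigma$ gives a natural
isomorphism $M\ot_B\Sigma\simeq M\coten\cD(\cD\ot_B\Sigma)$. Hence
{\em $\cD\ot_B\Sigma$ is coflat (resp.\ faithfully coflat) if and only if
$-\ot_B\Sigma:\cM^\cD\to\cM_k$ preserves (resp.\ preserves and reflects) exact
sequences}. We always use the two conditions in this form.

\section{Base ring extensions, push-outs and pull-backs}\label{sec.functors}

The constructions in this section are those of \cite[Sections~3 and~4]{BEG}.
We write them all in terms of one family of maps.

\subsection{The base ring extension of a coring}
Put $P=\Sigma^*\ot_B\cD$ and $\cE=P\ot_B\Sigma$, and define
$\eps_\cE:\cE\to A$ by $s^*\ot_Bd\ot_Bs\mapsto s^*(\eps_\cD(d)s)$. Applying
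$\Delta_\cD$ to the last factor makes $P$, and $V\ot_AP$ for any right
$A$-module $V$, a right $\cD$-comodule.

The element $\sum_ie_i\ot_Ae_i^*$ corresponds to the identity under
$\Sigma\ot_A\Sigma^*\simeq\mathrm{End}_A(\Sigma)$, so it commutes with $B$. It
can therefore be inserted into the coaction of any $M\in\cM^\cD$, which gives,
in Sweedler's notation,
$$
\eta_M:M\longrightarrow M\ot_B\Sigma\ot_AP,\qquad
m\longmapsto\sum_i m\sw0\ot_Be_i\ot_Ae_i^*\ot_Bm\sw1 .
$$
Like the coaction itself, $\eta_M$ is $\cD$-colinear and natural in $M$. The
map $\eta_P:P\to\cE\ot_AP$ is left $A$-linear, and
$\eta_{V\ot_AP}=V\ot_A\eta_P$. Thus the naturality of $\eta$ with respect to
the morphism $\eta_M$ reads
\begin{equation}\label{eq.coass}
(\eta_M\ot_B\Sigma\ot_AP)\circ\eta_M=(M\ot_B\Sigma\ot_A\eta_P)\circ\eta_M .
\end{equation}
The dual basis formulae $\sum_ie_ie_i^*(s)=s$ and $\sum_is^*(e_i)e_i^*=s^*$,
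with the counit property of $\eps_\cD$, give respectively
\begin{equation}\label{eq.counit}
(M\ot_B\Sigma\ot_A\eps_\cE)\circ(\eta_M\ot_B\Sigma)=M\ot_B\Sigma,\qquad
(\eps_\cE\ot_AP)\circ\eta_P=P .
\end{equation}
Equations \eqref{eq.coass} and \eqref{eq.counit}, tensored with $\Sigma$ where
necessary, are the coassociativity and counit axioms for three structures:
$\cE$ is an $A$-coring with $\Delta_\cE=\eta_P\ot_B\Sigma$, the map $\eta_P$
is a left $\cE$-coaction on $P$, and $\eta_M\ot_B\Sigma$ is a right
$\cE$-coaction on $M\ot_B\Sigma$. The coring $\cE$ is the {\em base ring
extension} $\Sigma[\cD]$ of \cite{BEG}.

\subsection{The functors associated to a module-morphism}
A {\em module-morphism} from $\cD$ to $\cC$ is a pair $(\Sigma,\sigma)$, where
$\sigma:\cE\to\cC$ is a morphism of $A$-corings. Fix such a pair. Composing
with $\sigma$ turns the above $\cE$-coactions into $\cC$-coactions
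\begin{equation}\label{eq.coactions}
\lambda=(\sigma\ot_AP)\circ\eta_P,\qquad
\varrho^{M\ot_B\Sigma}=(M\ot_B\Sigma\ot_A\sigma)\circ(\eta_M\ot_B\Sigma)
\end{equation}
on $P$ and on $M\ot_B\Sigma$. Since $\lambda$ is $\cD$-colinear, so is
$\omega_{N,P}$ for every $N\in\cM^\cC$. Since ${}_B\cD$ is flat,
$N\coten\cC P$ is the kernel of $\omega_{N,P}$ in $\cM^\cD$. The
{\em push-out} and {\em pull-back} functors are, respectively,
$$
F=-\ot_B\Sigma:\cM^\cD\longrightarrow\cM^\cC,\qquad
G=-\coten\cC P:\cM^\cC\longrightarrow\cM^\cD .
$$
They are written $\mathbf{\Sigma}_\circ$ and $\mathbf{\Sigma}^\circ$ in
\cite{BEG}. Composing \eqref{eq.coass} with $FM\ot_A\sigma\ot_AP$ gives
$\omega_{FM,P}\circ\eta_M=0$. We may therefore regard $\eta_M$ also as a
morphism $M\to GFM$ in $\cM^\cD$, natural in $M$.

\section{Equivalences between categories of comodules}\label{sec.equiv}

In this section we invert $\sigma$ when $G$ is full and faithful, and then
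prove the equivalence theorem. The remaining criteria of
\cite[Section~5.1]{BEG} follow from it and from its proof.

\subsection{The equivalence theorem}

\begin{proposition}[{\cite[Theorem~5.1(2)]{BEG}}]\label{prop.sigma}
If $G$ is full and faithful, then the coring map $\sigma$ is an isomorphism.
\end{proposition}

\begin{proof}
Being a coring map, $\sigma$ is a morphism from $\cE=FP$ to $\cC$ in
$\cM^\cC$. In $\cM^\cD$ we have the morphism $\eta_P:P\to G\cE$ and the
isomorphism $\lambda:P\to\cC\coten\cC P=G\cC$. As $G$ is full,
$\eta_P\circ\lambda^{-1}=G\tau$ for some $\tau:\cC\to\cE$ in $\cM^\cC$.
Together with the definition of $\lambda$, this says that
$$
G\tau\circ\lambda=\eta_P,\qquad G\sigma\circ\eta_P=\lambda .
$$
Hence $G(\sigma\tau)\circ\lambda=\lambda$, and $\sigma\tau=\cC$ because $G$ is
faithful. Likewise $(\tau\sigma\ot_AP)\circ\eta_P=\eta_P$. Tensoring with
$\Sigma$ turns this into $(\tau\sigma\ot_A\cE)\circ\Delta_\cE=\Delta_\cE$, and
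applying $\cE\ot_A\eps_\cE$ gives $\tau\sigma=\cE$. So $\sigma$ is bijective,
hence an isomorphism of corings.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{BEG}}]\label{thm.main}
For a module-morphism $(\Sigma,\sigma)$ from a $B$-coring $\cD$ with ${}_B\cD$
flat to an $A$-coring $\cC$, these two conditions are equivalent:
\begin{enumerate}
\item[(a)] the coring map $\sigma$ is an isomorphism, and the left
$\cD$-comodule $\cD\ot_B\Sigma$ is faithfully coflat;
\item[(b)] the module ${}_A\cC$ is flat, and the push-out functor $F$ and the
pull-back functor $G$ are inverse equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) Identify $\cC$ with $\cE$ by $\sigma$. Then
$\lambda=\eta_P$ and $\lambda\ot_B\Sigma=\Delta_\cC$, so
\eqref{eq.coactions} gives, for all $V\in\cM_A$, $M\in\cM^\cD$ and
$N\in\cM^\cC$,
$$
F(V\ot_AP)=V\ot_A\cC,\qquad F\eta_M=\varrho^{FM},\qquad
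F\omega_{N,P}=\omega_{N,\cC},
$$
where $V\ot_A\cC$ has the coaction $V\ot_A\Delta_\cC$. The functor
$-\ot_AP:\cM_A\to\cM^\cD$ is exact, as ${}_A\Sigma^*$ and ${}_B\cD$ are flat.
Its composite with $F$ is $-\ot_A\cC$, so ${}_A\cC$ is flat.

For any morphism $j:M\to N\ot_AP$ in $\cM^\cD$, the functor $F$ takes the
first of the sequences
\begin{gather}
0\longrightarrow M\xrightarrow{\ j\ }N\ot_AP
\xrightarrow{\ \omega_{N,P}\ }N\ot_A\cC\ot_AP,\label{eq.upper}\\
0\longrightarrow FM\xrightarrow{\ Fj\ }N\ot_A\cC
\xrightarrow{\ \omega_{N,\cC}\ }N\ot_A\cC\ot_A\cC\label{eq.lower}
\end{gather}
to the second. By faithful coflatness, one is exact if and only if the other
is.

Given $N$, let $j$ be the inclusion of $M=GN$. Then \eqref{eq.upper} is exact,
hence so is \eqref{eq.lower}. By \eqref{eq.standard}, the natural colinear
embeddings $Fj$ and $\varrho^N$ have the same image in $N\ot_A\cC$. Thus
$FGN\simeq N$ in $\cM^\cC$, naturally in $N$.

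Given $M$, let $N=FM$ and $j=\eta_M$. Then \eqref{eq.lower} is the exact
sequence \eqref{eq.standard}, hence \eqref{eq.upper} is exact. Thus the
natural morphism $\eta_M:M\to GFM$ is an isomorphism.

(b) $\Rightarrow$ (a) The map $\sigma$ is an isomorphism by
Proposition~\ref{prop.sigma}. As ${}_A\cC$ is flat, $F$ is an equivalence
between Abelian categories in which exactness is that of $k$-modules. So
$-\ot_B\Sigma:\cM^\cD\to\cM_k$ preserves and reflects exact sequences.
\end{proof}

\begin{remark}
In deducing (a) we imposed no condition on the natural isomorphisms implicit
in (b). In deducing (b) we obtained the canonical ones, namely $\eta_M$ and
$(N\ot_A\eps_\cE)\circ Fj:FGN\to N$, with $j$ the inclusion of $GN$. These are
the unit and counit written down in \cite[Theorem~4.7]{BEG}. The proof
therefore covers both possible readings of the words `inverse equivalences'.
\end{remark}

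\subsection{Full faithfulness and descent}

\begin{corollary}[{\cite[Theorem~5.1(1)]{BEG}}]
Suppose that $\sigma$ is an isomorphism and that $\cD\ot_B\Sigma$ is coflat.
Then ${}_A\cC$ is flat, and $G$ is full and faithful.
\end{corollary}

\begin{proof}
The flatness of ${}_A\cC$ and the isomorphisms $FGN\simeq N$ were obtained
above using only that $F$ preserves exact sequences. Hence the composite
$$
\Hom^{\cC}(N,N')\xrightarrow{\ G\ }\Hom^{\cD}(GN,GN')
\xrightarrow{\ F\ }\Hom^{\cC}(FGN,FGN')
$$
is bijective, and it suffices to show that the second map is injective. Let
$Fg=0$, and let $f$ be $g$ followed by the inclusion of $GN'$ in $N'\ot_AP$.
The naturality of $\eta$ gives
$(N'\ot_A\eta_P)\circ f=(Ff\ot_AP)\circ\eta_{GN}=0$. By \eqref{eq.counit},
$N'\ot_A\eta_P$ has a left inverse, so $f=0$ and $g=0$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary~5.3]{BEG}}]
If ${}_B\Sigma$ is faithfully flat, then $-\ot_B\Sigma$ and
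$-\coten{\Sigma[\cD]}P$ are inverse equivalences between $\cM^\cD$ and
$\cM^{\Sigma[\cD]}$.
\end{corollary}

\begin{proof}
Condition (a) of Theorem~\ref{thm.main} holds with $\sigma$ the identity of
$\Sigma[\cD]$.
\end{proof}

\subsection{Comparison with the earlier proofs}
Apart from its last two sentences, Section~\ref{sec.functors} only sets up the
statement of Theorem~\ref{thm.main}. The argument itself consists of those two
sentences and the proofs of Proposition~\ref{prop.sigma} and
Theorem~\ref{thm.main}, and it contains no computation with elements.

The proof in \cite{BEG} needs, in addition, the adjunction between $F$ and
$G$, including a calculation showing that its counit is colinear
\cite[Theorem~4.7]{BEG}, and a second calculation identifying the counit at
$\cC$ with $\sigma$ \cite[Theorem~5.1]{BEG}. It then uses the explicit
adjunction bijections and the associativity of a triple cotensor product.

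The proof in \cite{Gom} applies to general comonads. It constructs the
adjunction by comparing two equalisers of hom-sets
\cite[Proposition~1.3]{Gom}, extracts the unit and counit
\cite[Remark~1.4]{Gom}, and compares the counit with the comonad map
\cite[Lemma~1.5]{Gom}. It then evaluates the counit on cofree objects and
invokes the characterisation of full and faithful right adjoints
\cite[Theorem~1.6]{Gom}, before turning to the unit
\cite[Theorem~1.7]{Gom}. Finally, the result has to be translated into the
language of corings.

In both proofs the counit has two tasks: it compares $FGN$ with $N$, and it
carries the full faithfulness of $G$ over to $\sigma$. Here the first task
disappears, because $FGN$ and $N$ are kernels of the same map. The second is
performed by the single morphism $\tau$. Its construction is modelled on the
standard fact that each component of the counit of a full right adjoint has a
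left inverse (cf.\ \cite[Section~IV.3]{Mac}), but it requires only the two
coactions $\lambda$ and $\eta_P$ on $P$.

\end{document}
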